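\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Satellite surface links]{Triple point numbers and bridge numbers of satellite surface links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Theorems of Schubert and of Freedman and He bound the bridge number and the crossing number of a classical satellite knot from below. We prove counterparts for surface links in the $4$-sphere. The companion may be any $2$-knot with a non-trivial quandle cocycle invariant, or any $n$-twist spin of a non-trivial knot with $n \geq 2$. A satellite with wrapping number $\omega$ then has triple point number at least $c\,\omega^3-1$, where $c>0$ is universal, and has bridge number at least $\omega$. In particular, the triple point number of the $d$-cable has order exactly $d^3$. We also obtain $2$-knots of meridional rank two with arbitrarily large bridge number, and $2$-knots with arbitrarily large triple point number on which all cocycle invariants of finite quandles are trivial.
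\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \textit{triple point number} $t(F)$ of a surface link $F$ in $S^4$ is the least number of triple points in a diagram of $F$. It plays the role of the crossing number, and the main tools for estimating it are the quandle cocycle invariants \cite{CJKLS}. They have determined $t(F)$ for several twist spun knots \cite{SS1,SS2,Sat,Ino} and for some families of links with several components \cite{Nak,Caz}. Kamada \cite{Kam} showed that $t(F)$ is unbounded on $2$-knots. All cocycle invariants are evaluations on a single \textit{fundamental class}. Hashimoto and Tanaka \cite{HT} used this description to study how much the invariants can detect.

For classical knots, a basic principle is that a satellite which wraps many times around a non-trivial companion is complicated. If the companion has genus $g \geq 1$ and the winding number is $d$, then

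\begin{itemize}
\item the bridge number of the satellite is at least $2|d|$ (Schubert \cite{Sch}), and
\item its crossing number is at least $(2g-1)d^2$ (Freedman and He \cite{FH}).
\end{itemize}
See also Lackenby \cite{Lac}. Satellites of $2$-knots are defined in the same way \cite{Kan}, but the tools behind these results, such as incompressible tori and the Thurston norm, are three-dimensional. Some hypothesis on the companion is also needed, because a cable of a ribbon $2$-knot has a diagram with no triple points.

In this paper, we show that the principle holds in dimension four under a homological hypothesis. Let $C$ be a $2$-knot with group $G$, and let $M$ be the closed $4$-manifold obtained by surgery on $C$. We call $C$ \textit{essential} if $[M]$ has non-zero image in $H_4(G;\Z)$. Obstructions of this kind to being ribbon go back to Cochran \cite{Coc}. Every $2$-knot with a non-trivial quandle or shadow cocycle invariant is essential, and so is the $n$-twist spin of every non-trivial knot for $n \geq 2$; see Proposition~\ref{prop:essential}.

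A \textit{satellite} of $C$ is any surface link $F$ in a tubular neighborhood $\nu \cong S^2 \times D^2$ of $C$. It need not be connected or orientable. Its \textit{wrapping number} $\omega(F)$ is the least number of meridians of $F$ whose product in $\pi_1(\nu \setminus F)$ is a non-zero power of the meridian of $C$. For oriented $F$, it is at least the absolute value of the winding number. Our main results are as follows.

\begin{theorem}\label{thm:triple}
There is a universal constant $c>0$ such that every satellite $F$ of an essential $2$-knot satisfies
$$t(F) \geq c \cdot \omega(F)^3 - 1 .$$
\end{theorem}

\begin{theorem}\label{thm:bridge}
Let $F$ be a satellite of an essential $2$-knot. Then the bridge number of $F$, in the sense of bridge trisections \cite{MZ}, is at least $\omega(F)$. If $F$ is oriented, then its braid index is at least $\omega(F)$.
\end{theorem}

The exponent in Theorem~\ref{thm:triple} is optimal for every essential companion $C$: the triple point number of the $d$-cable of $C$ has order exactly $d^3$ (Theorem~\ref{thm:cable}). The bound also reaches $2$-knots on which all cocycle invariants of finite quandles are trivial, and families of $2$-knots with a fixed Seifert solid (Theorem~\ref{thm:invisible}). Theorem~\ref{thm:bridge} shows that the bridge number of a $2$-knot is not bounded by any function of its meridional rank, which gives the usual lower bound for it.

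These results concern the order of growth. We make no attempt to optimize $c$, and we determine no new exact value of $t(F)$. Unlike the inequality of \cite{FH}, ours has no factor that grows with the companion.

Both proofs rest on one fact: a $2$-parameter family of $2$-spheres, each meeting $F$ in fewer than $2\omega(F)$ points, cannot carry the class of the companion. To obtain such a family from a diagram with few triple points, we follow the scheme of Gromov's proof of the systolic inequality by the filling radius \cite{Gro}. The link between filling radii and families of short loops is due to Sabourau \cite{Sab} and to Nabutovsky, Rotman and Sabourau \cite{NRS}. We also use the Berstein class \cite{Ber,DR}, the first terms of Adams' cobar construction \cite{Ada}, and a discrete form \cite{AK} of Papasoglu's argument with minimal separating sets \cite{Pap}.

The paper proceeds as follows. Section~\ref{sec:satellite} fixes our terminology and introduces an auxiliary space $A$. Spheres in $A$ which meet $F$ few times are studied in Section~\ref{sec:thin}. In Section~\ref{sec:rips}, a diagram gives a pseudometric on $S^3$, and we estimate from both sides the scale at which $S^3$ can be filled. Theorems~\ref{thm:triple} and~\ref{thm:bridge} are proved in Section~\ref{sec:proof}, and examples are given in Section~\ref{sec:examples}. Appendix~\ref{sec:fund} relates essential $2$-knots to the fundamental class.

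\section{Satellites of essential $2$-knots}\label{sec:satellite}

We define wrapping numbers and essential $2$-knots, and then replace the exterior of the companion by an aspherical space. Surface links are smooth closed surfaces in $S^4 = \R^4 \cup \{\infty\}$. We refer to \cite{Kam-book} for diagrams and surface braids.

\subsection{Wrapping number}
Let $C$ be a $2$-knot with closed tubular neighborhood $\nu \cong S^2 \times D^2$, exterior $E$, group $G=\pi_1(E)$ and meridian $\mu \in G$. Let $F \subset \Int \nu$ be a surface link. A \textit{meridian} of $F$ is an element of $\pi_1(\nu \setminus F)$ which is freely homotopic to the boundary of a small normal disk of $F$, with either orientation. Since $\nu$ is simply connected, every $g \in \pi_1(\nu \setminus F)$ is a product of meridians. Let $\|g\|$ be the least number of factors needed.

\begin{defi}
Let $\gamma \in \pi_1(\nu \setminus F)$ be the class of $\{\mathrm{pt}\} \times \partial D^2$. The \textit{wrapping number} of $F$ is
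$$\omega = \omega(F) = \min_{k \geq 1} \|\gamma^k\| .$$
\end{defi}

\begin{example}\label{ex:winding}
Suppose that $F$ is oriented and has winding number $d$, that is, $[F] = d\,[C] \in H_2(\nu)$. The linking number with $F$ sends $\gamma^k$ to $kd$ and each meridian to $\pm 1$. Hence $\omega(F) \geq |d|$.
\end{example}

\subsection{Essential $2$-knots}\label{subsec:essential}
Let $K_0$ be an aspherical CW complex with fundamental group $G$, and let $K$ be the mapping cylinder of a loop $S^1 \to K_0$ representing $\mu$. We also write $\gamma$ for the circle at the free end of the cylinder. Choose a map $e \colon (E,\partial E) \to (K,\gamma)$ which induces the identity of $G$ and restricts to the projection $S^2 \times S^1 \to S^1=\gamma$ on the boundary. Put
$$h(C) = e_*[E,\partial E] \in H_4(K,\gamma) \cong H_4(G) .$$
The map $e$ extends over $M = E \cup (B^3 \times S^1)$ by the projection to $\gamma$, so $h(C)$ is the image of $[M]$.

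\begin{defi}
The $2$-knot $C$ is \textit{essential} if $h(C) \neq 0$.
\end{defi}

\begin{prop}\label{prop:essential}
A $2$-knot $C$ is essential in each of the following cases.
\begin{enumerate}
\item It is fibered, and the fundamental group of its fiber is not free.
\item It is the $n$-twist spin of a non-trivial classical knot, and $n \geq 2$.
\item Some quandle or shadow cocycle invariant of $C$ is non-trivial.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Y$ be the closed fiber. By naturality of the Wang sequence, the boundary map $H_4(G) \to H_3(\pi_1 Y)$ sends $h(C)$ to the image of $[Y]$. There is a prime summand $Y_1$ of $Y$ which is aspherical or has non-trivial finite fundamental group. In either case the image of $[Y_1]$ generates the non-zero group $H_3(\pi_1 Y_1)$. The degree one map $Y \to Y_1$ now shows that $h(C) \neq 0$.

(2) The closed fiber is the $n$-fold cyclic branched cover of the classical knot \cite{Zee}. It has no summand $S^1 \times S^2$ \cite{Plo} and is not simply connected \cite{MB}. Thus (1) applies.

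(3) This follows from Proposition~\ref{prop:fund}.
\end{proof}

\subsection{The space $A$}\label{subsec:A}
Let $A$ be obtained by attaching $\nu$ to $K$ along the projection $\partial\nu \to \gamma$, and let $P \subset A$ be the image of $\nu$. Then $P$ is a $4$-sphere, $A = P \cup_\gamma K$, and $\pi_1(P \setminus F) = \pi_1(\nu \setminus F)$. Since $\mu$ normally generates $G$, the space $A$ is simply connected.

Put $U = K \setminus \gamma$. This is an aspherical open subset of $A$ with fundamental group $G$. We call $U \setminus K_0 \cong \gamma \times (0,1)$ the \textit{collar}. The abelianization of $G$ gives a retraction $K \to \gamma$, and hence a retraction
$$\rho \colon A \to P .$$

The identity of $\nu$ and the map $e$ define a map $f \colon S^4 \to A$. Write
$$j \colon H_4(A) \to H_4(A,P) \cong H_4(K,\gamma)$$
for the natural homomorphism. Then
\begin{equation}\label{eq:class}
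j f_*[S^4] = h(C) \quad \text{and} \quad j (\rho f)_*[S^4] = 0 .
\end{equation}

Whenever we isotope $F$, we carry $C$ and $\nu$ along, so $F$ may be taken in any position in $\R^4$. Since $S^4 \setminus F$ is connected, a further isotopy fixing $F$ arranges that $\infty \in \Int \nu$. We use $\infty$ as the base point of $A$. After a homotopy supported in a small ball, we assume that $f$ is constant near $\infty$.

\section{Thin spheres}\label{sec:thin}

We study maps $S^2 \to A$ which meet $F$ in fewer than $2\omega$ points. To avoid arranging transversality in families, we average the number of intersections over small translates of $F$.

\subsection{Weight of a surface}\label{subsec:weight}
Fix an open neighborhood $O \subset \R^4$ of $F$, with closure in $\Int\nu \setminus \{\infty\}$, such that $f^{-1}(O)=O$ and $f$ is the identity on $O$. Fix $\varepsilon>0$ such that $F+y \subset O$ whenever $|y| \leq \varepsilon$.

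A continuous map $\varphi$ from a compact surface to $A$ is \textit{admissible} if it is locally Lipschitz on $\varphi^{-1}(O)$. Its \textit{weight} $|\varphi|$ is the average of $\# \varphi^{-1}(F+y)$ over the ball $|y| \leq \varepsilon$ in $\R^4$. The area formula, applied to the map $(x,x') \mapsto \varphi(x)-x'$ on $\varphi^{-1}(O) \times F$, gives the following facts.

\begin{itemize}
\item[(W1)] For almost every $y$, the set $\varphi^{-1}(F+y)$ is finite and misses any given null set, and at each of its points $\varphi$ is differentiable and transverse to $F+y$.
\item[(W2)] Weight is additive when surfaces are glued along curves, and $|\rho\varphi| = |\varphi|$.
\item[(W3)] A map which factors through a Lipschitz map of a finite graph has weight zero.
\item[(W4)] If $i$ is a piecewise linear map of surfaces under which almost every point has at most $k$ preimages, then $|\varphi \circ i| \leq k|\varphi|$.
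\end{itemize}

\subsection{Spheres of small weight}

\begin{defi}
A map $\varphi \colon S^2 \to A$ is \textit{thin} if it sends every loop in $\varphi^{-1}(U)$ to a loop which is null-homotopic in $U$.
\end{defi}

\begin{lem}\label{lem:thin}
Suppose that $\varphi \colon S^2 \to A$ meets some translate $F+y$, with $|y| \leq \varepsilon$, transversely and in fewer than $2\omega$ points. This holds, in particular, if $\varphi$ is admissible and $|\varphi|<2\omega$. Then the following hold.
\begin{enumerate}
\item Every simple closed curve which is mapped into the collar has null-homotopic image there.
\item The map $\varphi$ is thin.
\end{enumerate}
\end{lem}

\begin{proof}
The particular case follows from (W1).

(1) Suppose that the curve has degree $k$ in the collar. One of the two disks which it bounds contains fewer than $\omega$ points of $\varphi^{-1}(F+y)$. The restriction of $\rho\varphi$ to this disk expresses $\gamma^k$ as a product of fewer than $\omega$ meridians of $F+y$. Since $F+y$ is isotopic to $F$ in $\Int\nu$, we have $k=0$.

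(2) Let $\ell$ be a loop in $\varphi^{-1}(U)$. Choose a compact subsurface $N \subset \varphi^{-1}(U)$ whose interior contains $\ell$ and $\varphi^{-1}(K_0)$. Its boundary is mapped into the collar. Each component of $N$ is planar, so its fundamental group is generated by conjugates of boundary curves. These have trivial images by (1).
\end{proof}

\begin{lem}\label{lem:push}
Let $\varphi \colon S^2 \to A$ be admissible with $|\varphi|<2\omega$, and suppose that its image meets $P$. Then $\varphi$ is homotopic to a map into $P$, relative to $\varphi^{-1}(P)$ and through admissible maps of weight $|\varphi|$.
\end{lem}

\begin{proof}
Choose a compact subsurface $N \subset \varphi^{-1}(U)$ whose interior contains $\varphi^{-1}(K_0)$, and a point $x_0$ of the collar. By Lemma~\ref{lem:thin}(1), a homotopy supported near $\partial N$, with values in the collar, makes $\varphi(\partial N) = \{x_0\}$.

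Collapse each boundary curve of a component of $N$ to a point. This gives a sphere with finitely many marked points. Choose a tree in this sphere containing the marked points, and a piecewise linear retraction onto the tree. The complement of the tree is an open disk and $\pi_2(U)=0$. Hence a homotopy in $U$, relative to $\partial N$, makes $\varphi$ factor through the retraction. Neither of the homotopies so far changes the weight.

Since $A$ is simply connected, the map of the tree is homotopic to the constant map $x_0$ relative to the marked points. We may take this homotopy to be Lipschitz over $O$. It does not change the weight, by (W3). After doing this for every component of $N$, the image of $\varphi$ misses $K_0$. Finally, we push the collar into $\gamma$.
\end{proof}

\subsection{Families of thin spheres}

\begin{prop}\label{prop:family}
Let $B$ be a finite simplicial complex of dimension at most two. Let $\Phi \colon B \times S^2 \to A$ be a continuous map such that $\Phi_x = \Phi(x,\cdot)$ is thin for every $x \in B$. Then $j\Phi_* = 0$ on $H_4(B \times S^2)$.
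\end{prop}

\begin{proof}
Put $Z = \Phi^{-1}(K_0)$. For each $x \in B$, choose an open set $N_x \subset S^2$ which contains $\Phi_x^{-1}(K_0)$ and has closure in $\Phi_x^{-1}(U)$. By compactness, $x$ has a contractible open neighborhood $V_x$ such that
$$Z \cap (V_x \times S^2) \subset V_x \times N_x \subset \Phi^{-1}(U).$$
Every loop in $V_x \times N_x$ is homotopic into $\{x\} \times N_x$, so its image is null-homotopic in $U$.

Since $\dim B \leq 2$, the cover $\{V_x\}$ has an open refinement which is a union of three families of pairwise disjoint sets. Multiply each member by a corresponding $N_x$, and take the union within each family. We obtain open sets $W_0,W_1,W_2 \subset \Phi^{-1}(U)$ whose union $W$ contains $Z$, such that each restriction $\Phi|_{W_i}$ lifts to the contractible universal cover of $U$.

Let $I \subset \Z[G]$ be the augmentation ideal, and let $\beta \in H^1(U;I)$ be the Berstein class, that is, the class of the extension $0 \to I \to \Z[G] \to \Z \to 0$. The pull-back $\Phi^*\beta$ vanishes on each $W_i$. Hence its cup cube vanishes on $W$.

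For every $G$-module $L$, the cap product with $\beta$ is, up to sign, the connecting homomorphism of
$$0 \to I \otimes L \to \Z[G] \otimes L \to L \to 0 .$$
The middle module is induced from the trivial group. Since $\mu$ has infinite order, each component of the preimage of the collar in the universal cover of $U$ is contractible. It follows that $H_n(U, U \setminus K_0; \Z[G] \otimes L) = 0$ for $n \geq 2$. Applying this for $n=4,3,2$, we see that
\begin{equation}\label{eq:cap}
\cap\, \beta^3 \colon H_4(U, U \setminus K_0;\Z) \to H_1(U, U \setminus K_0; I^{\otimes 3})
\end{equation}
is injective.

We have $H_4(A,P) \cong H_4(A, A \setminus K_0) \cong H_4(U, U \setminus K_0)$. By excision, every element in the image of $j\Phi_*$ has the form $\Phi_*(\xi)$ with $\xi \in H_4(W, W \setminus Z)$. Then
$$\Phi_*(\xi) \cap \beta^3 = \Phi_*(\xi \cap \Phi^*\beta^3) = 0 ,$$
and the injectivity of \eqref{eq:cap} gives $\Phi_*(\xi)=0$.
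\end{proof}

\section{Rips complexes of a diagram}\label{sec:rips}

We measure distance in $S^3 = \R^3 \cup \{\infty\}$ by the number of sheets of a diagram that must be crossed. We show that $S^3$ can be filled at a scale of order $t^{1/3}$, where $t$ is the number of triple points. We then show that it cannot be filled at a scale much smaller than $\omega$.

\subsection{The crossing pseudometric}
Suppose that the projection of $F \subset \R^3 \times \R$ to $\R^3$ is generic. Let $D$ be its image, with $t$ triple points. Let $\Omega A$ be the based loop space of $A$. Restricting $f$ to vertical segments of a fixed large length gives a map
$$g \colon S^3 \to \Omega A, \qquad g(u) = f(u,\cdot) .$$
A path in $\Omega A$ is a map from a square to $A$, and a loop in $\Omega A$ gives a map from a sphere to $A$. Thus we may speak of their weights.

For a Lipschitz path $p$ in $S^3$, put $|p| = |g \circ p|$. This is the average number of sheets which $p$ crosses in small translates of $D$. By the area formula, it is at most a constant, depending on $F$ and $\varepsilon$, times the length of $p$. Therefore
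$$\delta(u,v) = \inf \{\, |p| : p \text{ is a Lipschitz path from } u \text{ to } v \,\}$$
is a continuous pseudometric on $S^3$.

\begin{lem}\label{lem:region}
If $\varepsilon$ is small enough, then the closure of each component of $S^3 \setminus D$ has $\delta$-diameter at most $12$.
\end{lem}

\begin{proof}
Choose a point $u_r$ in each component $r$. For $u_0 \in D$, there is a short vector $w$ with $u_0+w \notin D$ such that, for all $u$ near $u_0$, the segment $[u,u+w]$ has at most three preimages in $F$. If $u_0$ is not a branch point, take $w$ transverse to all sheets through $u_0$. At a branch point, with local model $(x_1,x_2) \mapsto (x_1,x_2^2,x_1x_2)$, take $w$ tangent to the third axis. Then the projection of $F$ to $\R^3/\R w$ is locally a fold, and so is locally at most two-to-one.

For every $r$ whose closure contains $u_0$, there is a path from $u_0+w$ to $u_r$ which crosses $D$ transversely in at most three regular points. These counts persist under small translations. Hence $u_0$ has a neighborhood $V$ such that, for all small $\varepsilon$, we have $\delta(u,u_r) \leq 6$ whenever $u \in V \cap \overline{r}$. The same is clear for $u_0 \notin D$. Finitely many such neighborhoods cover $S^3$.
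\end{proof}

We fix such an $\varepsilon$. The \textit{strata} of dimension $3$, $2$, $1$ and $0$ are, respectively, the components of $S^3 \setminus D$, of the set of regular points, of the set of double and branch points, and of the set of triple points. Each stratum lies in the closure of a $3$-dimensional one, so it has $\delta$-diameter at most $12$. Two strata are \textit{adjacent} if one meets the closure of the other. Distinct adjacent strata have distinct dimensions, and a triple point is adjacent to at most $6+12+8=26$ other strata.

For a stratum $s$, let $O_s$ be the set of points $u$ with $\delta(u,s)<1$ which, in the round metric, are strictly closer to $s$ than to every stratum not adjacent to $s$. This is an open neighborhood of $s$ of $\delta$-diameter at most $14$. If $O_s$ meets $O_{s'}$, then $s$ and $s'$ are adjacent.

Fix a smooth triangulation $T$ of $S^3$, fine enough that
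\begin{itemize}
\item every straight segment $p$ in a simplex has $|p|<1$, and
\item the closed star of each vertex $v$ lies in some $O_{s(v)}$.
\end{itemize}

\begin{defi}
For $R \geq 1$, the \textit{Rips complex} $X_R$ has the same vertices as $T$, and its simplices are the sets of vertices of $\delta$-diameter less than $R$. It contains $T$. We write $[T]$ for the fundamental cycle of $T$.
\end{defi}

\subsection{Filling at a large scale}
The next lemma is a form of the argument in \cite{Pap,AK}. We include its proof.

\begin{lem}\label{lem:color}
Let $\Gamma$ be a graph with fewer than $\binom{n+1}{3}$ vertices. Then the vertices can be colored with three colors so that every connected monochromatic subgraph lies in a ball of radius $n$ in $\Gamma$.
\end{lem}

\begin{proof}
Write $B(v,i)$ and $\Sigma(v,i)$ for the sets of vertices at distance at most $i$ and exactly $i$ from $v$. For a set $S$ of vertices, call $S' \subset S$ a \textit{separator} if each component of the subgraph induced on $S \setminus S'$ lies in a ball of radius $n$. If $S'$ is a separator and $0 \leq i \leq n$, then so is
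$$\bigl(S' \setminus B(v,i)\bigr) \cup \bigl(S \cap \Sigma(v,i+1)\bigr).$$
Hence a separator $S'$ of least cardinality satisfies $|S' \cap B(v,i)| \leq |S \cap \Sigma(v,i+1)|$. Summing over $i$, we have
\begin{equation}\label{eq:growth}
|S \cap B(v,m)| \geq \sum_{i=0}^{m-1} |S' \cap B(v,i)| \qquad (0 \leq m \leq n+1).
\end{equation}

Let $S_0$ be the set of all vertices, and let $S_{k+1}$ be a separator of $S_k$ of least cardinality. If $S_3$ contained a vertex $v$, then three applications of \eqref{eq:growth} would give $|S_0 \cap B(v,n+1)| \geq \binom{n+1}{3}$. Thus $S_3$ is empty. Give the color $k$ to $S_k \setminus S_{k+1}$ for $k=0,1,2$.
\end{proof}

\begin{prop}\label{prop:fill}
If $27t < \binom{n+1}{3}$, then $[T]$ is a boundary in $X_{30(2n+1)}$.
\end{prop}

\begin{proof}
For each stratum $s$ of the form $s(v)$, choose one vertex $v_s$ with $s(v_s)=s$. The map $v \mapsto v_{s(v)}$ moves each vertex by at most $14$. It is therefore a simplicial map $T \to X_{30}$ contiguous to the inclusion, and it sends $[T]$ to a homologous cycle $z$.

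A $3$-simplex of $T$ has non-zero image only if the strata assigned to its four vertices are distinct. These strata are pairwise adjacent, so one of them is a triple point and the other three are adjacent to it. Hence the support of $z$ has at most $27t$ vertices.

Apply Lemma~\ref{lem:color} to the $1$-skeleton of this support, and send all vertices of each monochromatic component to the center of a ball of radius $n$ containing it. This moves each vertex by at most $30n$ in $\delta$. It defines a simplicial map from the support of $z$ to $X_{30(2n+1)}$, contiguous to the inclusion. Every $3$-simplex has two vertices of the same color, and these have the same image. Thus $z$ is sent to zero.
\end{proof}

\subsection{Non-filling at a small scale}
Define
$$\hat g \colon S^3 \to \Omega A, \qquad \hat g(u) = g(u) \cdot \overline{\rho \circ g(u)},$$
where the dot is concatenation and the bar is reversal. We have $|\hat g \circ p| = 2|p|$. The adjoint of $\hat g$ represents $[f]-[\rho f] \in \pi_4(A)$. If $\sigma \colon H_3(\Omega A) \to H_4(A)$ denotes the homology suspension, then \eqref{eq:class} gives
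\begin{equation}\label{eq:hat}
j\,\sigma\,\hat g_*[T] = \pm h(C).
\end{equation}
The advantage of $\hat g$ over $g$ is the following.

\begin{lem}\label{lem:paths}
There is a universal constant $\kappa \geq 4$ with the following property. Let $p$ and $q$ be Lipschitz paths in $S^3$ with the same endpoints and with $|p|+|q|<2\omega$. Then $\hat g \circ p$ and $\hat g \circ q$ are homotopic, relative to their endpoints, through admissible paths of weight at most $\kappa(|p|+|q|)$.
\end{lem}

\begin{proof}
Let $S$ be the sphere made by gluing two copies of a square $Q$ along their boundaries, and let $i_\pm \colon Q \to S$ be the two inclusions. The paths $g \circ p$ and $g \circ q$ define a map $\varphi \colon S \to A$ of weight $|p|+|q|$, which sends the top and bottom sides to the base point. The paths $\hat g \circ p$ and $\hat g \circ q$ define the map $\hat\varphi = \varphi \cdot \overline{\rho\varphi}$, where we concatenate in the vertical direction.

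Let $\varphi_s$ be the homotopy of Lemma~\ref{lem:push}. It fixes the top and bottom sides, and $\rho\varphi_1 = \varphi_1$. Thus $\varphi_s \cdot \overline{\rho\varphi_s}$ joins $\hat\varphi$ to $\varphi_1 \cdot \overline{\varphi_1}$, which contracts by cancelling the two factors. This is a null-homotopy of $\hat\varphi$ through admissible maps of weight at most $2|\varphi|$, and it fixes a corner $x$ of the square.

We now make some choices which do not depend on any of the data. Choose a piecewise linear map $i'_- \colon Q \to S$, homotopic to $i_-$ relative to $\partial Q$, which sends an interior disk $Q_0$ to $x$. Replace it on $Q_0$ by a piecewise linear map $(Q_0,\partial Q_0) \to (S,x)$ of suitable degree. This gives a map $i'_+$ homotopic to $i_+$ relative to $\partial Q$. Take both homotopies to be piecewise linear. Then there is an integer $k \geq 1$ such that, at each time of either homotopy, almost every point of $S$ has at most $k$ preimages.

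Consider the homotopies
$$\hat\varphi \circ i_+ \simeq \hat\varphi \circ i'_+ \simeq \hat\varphi \circ i'_- \simeq \hat\varphi \circ i_- ,$$
where the middle one applies the null-homotopy of $\hat\varphi$ on $Q_0$. They fix $\partial Q$. By (W2) and (W4), all weights are at most $4k|\varphi|$. Put $\kappa=4k$.
\end{proof}

\begin{prop}\label{prop:nofill}
Put $\lambda = 6\kappa+8$. If $C$ is essential and $1 \leq R \leq \omega/\lambda$, then $[T]$ is not a boundary in $X_R$.
\end{prop}

\begin{proof}
Suppose that $[T] = \partial w$ for a simplicial $4$-chain $w$ in $X_R$. Let $X^{(2)}$ be the $2$-skeleton of $X_R$, and put $X' = T \cup X^{(2)}$. We will extend $\hat g$ over $X'$ and sweep out $[T]$ by a $2$-cycle of loops in $X'$ whose images have small weight.

\smallskip
\noindent\textit{Step 1: extending $\hat g$.}
Order the vertices, and denote the vertices of a given simplex by $0,1,2,\ldots$ in this order. We use Moore paths, so that concatenation is associative. Let $p_{01}$ be the path along an edge. For a triangle, let $h_{012}$ be the $1$-parameter family of broken lines from $0$ to $2$ whose break point moves straight from the midpoint of the edge $02$ to the vertex $1$. We call these broken lines \textit{fan paths}. As a singular $1$-chain of paths, $h_{012}$ satisfies
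$$\partial h_{012} = p_{01}p_{12} - p_{02}.$$

On an edge not in $T$, define $\hat g$ by composing with a path $p$ in $S^3$ which joins its ends and has $|p|<R$. The boundary of a triangle not in $T$ then gives two paths in $S^3$ of total weight less than $3R<2\omega$. Extend $\hat g$ over this triangle by sending its fan paths to the paths of the homotopy in Lemma~\ref{lem:paths}.

We have obtained $\hat g \colon X' \to \Omega A$. The image of every edge has weight at most $2R$, and the image of every fan path has weight at most $3\kappa R$. For simplices of $T$, these bounds follow from the choice of $T$.

\smallskip
\noindent\textit{Step 2: chains of loops.}
For a $3$-simplex $\tau$ of $X_R$, put
$$\zeta_{0123} = h_{013} + p_{01}h_{123} - h_{012}p_{23} - h_{023}
\quad \text{and} \quad z(\tau) = \zeta_{0123}\,\overline{p_{03}} .$$
Then $\zeta_{0123}$ is a $1$-cycle of paths, and $z(\tau)$ is a $1$-cycle in the free loop space of $\partial\tau$. The loops of $z(\tau)$ sweep out each face once. Hence they sweep out $\partial\tau$ with degree $\pm1$, and the sign does not depend on $\tau$.

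For a $4$-simplex $\upsilon$, expanding the terms gives
\begin{align*}
&p_{01}\zeta_{1234} - \zeta_{0234} + \zeta_{0134} - \zeta_{0124} + \zeta_{0123}p_{34} \\
&\qquad = (p_{01}p_{12}-p_{02})\,h_{234} - h_{012}\,(p_{23}p_{34}-p_{24})
= \partial(h_{012}h_{234}).
\end{align*}
Multiply this identity on the right by $\overline{p_{04}}$. The three middle terms on the left become the values of $z$ on the corresponding faces. The other two terms are homologous to such values:
\begin{align*}
p_{01}\zeta_{1234}\,\overline{p_{04}}
&\sim p_{01}\zeta_{1234}\,\overline{p_{14}}\,\overline{p_{01}}
\sim \zeta_{1234}\,\overline{p_{14}}, \\
\zeta_{0123}p_{34}\,\overline{p_{04}}
&\sim \zeta_{0123}p_{34}\,\overline{p_{34}}\,\overline{p_{03}}
\sim \zeta_{0123}\,\overline{p_{03}}.
\end{align*}
Here the first homologies use the reverses of $h_{014}$ and $h_{034}$, and the second ones retract an edge which the free loop traverses back and forth. Extending $z$ linearly, we obtain a $2$-chain $a(\upsilon)$ of free loops in the $2$-skeleton of $\upsilon$ with
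$$\partial a(\upsilon) = z(\partial\upsilon).$$
Each loop occurring in $a(\upsilon)$ consists of at most two fan paths and at most four edges or parts of edges. Its image under $\hat g$ has weight at most $6\kappa R + 8R = \lambda R$.

For a $3$-simplex $\tau$ of $T$, contract the loops of $z(\tau)$ linearly to the barycenter of $\tau$. This gives a $2$-chain $m(\tau)$ of free loops in $\tau$ with
$$\partial m(\tau) = z(\tau).$$
Each of these loops has at most four straight sides, so its image has weight at most $8 \leq \lambda R$.

\smallskip
\noindent\textit{Step 3: the sweepout.}
Extend $a$ and $m$ linearly, and put $\xi = m([T]) - a(w)$. Then $\partial\xi = z([T]) - z(\partial w) = 0$. The $2$-cycle $\xi$ is carried by a finite $2$-complex. That is, there are a finite $2$-complex $B$, a class $[B] \in H_2(B)$, and a map $\psi \colon B \times S^1 \to X'$ which represent $\xi$ and use only the loops described above.

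The loops of $a(w)$ lie in $X^{(2)}$. The loops of $m(\tau)$ sweep out $(\tau,\partial\tau)$ with degree $\pm 1$, again with a sign independent of $\tau$. Hence $\psi_*([B] \times [S^1]) = \pm[T]$ in $H_3(X',X^{(2)})$. Since $H_3(X^{(2)})=0$, the same equality holds in $H_3(X')$.

The adjoint of $\hat g \circ \psi$ is a map $\Phi \colon B \times S^2 \to A$, and \eqref{eq:hat} gives
$$j\Phi_*([B] \times [S^2]) = \pm\, j\,\sigma\,\hat g_*[T] = \pm h(C) \neq 0 .$$
On the other hand, each sphere $\Phi(x,\cdot)$ has weight at most $\lambda R < 2\omega$, so it is thin by Lemma~\ref{lem:thin}. This contradicts Proposition~\ref{prop:family}.
\end{proof}

\section{Proof}\label{sec:proof}

Theorem~\ref{thm:triple} follows by comparing the two scales of Section~\ref{sec:rips}. Theorem~\ref{thm:bridge} needs only Section~\ref{sec:thin}.

\subsection{Proof of Theorem~\ref{thm:triple}}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
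Take a diagram of $F$ with $t=t(F)$ triple points. Put
$$x=(t+1)^{1/3}, \quad n = \lceil 6x \rceil \quad \text{and} \quad R = 30(2n+1) \leq 450x .$$
We have $\binom{n+1}{3} \geq n^3/8 > 27t$, so $[T]$ is a boundary in $X_R$ by Proposition~\ref{prop:fill}. Proposition~\ref{prop:nofill} then gives $\omega < \lambda R \leq 450\lambda x$. Thus the theorem holds with $c = (450\lambda)^{-3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bridge}}
Regard $S^4$ as the unit sphere of $\R^2 \times \R^3$, and let $\pi \colon S^4 \to D^2$ be the projection to the first factor. Its fibers over $\Int D^2$ are $2$-spheres.

\begin{prop}\label{prop:width}
Let $F$ be a satellite of an essential $2$-knot, in any position. If almost every fiber of $\pi$ meets $F$ in at most $m$ points, then $m \geq 2\omega$.
\end{prop}

\begin{proof}
The fibers give a map $D^2 \times S^2 \to S^4$ which is constant on each sphere over $\partial D^2$. Add a second disk of constant spheres, using a null-homotopy of the circle $\pi^{-1}(\partial D^2)$. This gives a map $S^2 \times S^2 \to S^4$ of degree $\pm1$. Let $\Phi$ be its composite with $f$. By \eqref{eq:class}, we have $j\Phi_* \neq 0$.

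Suppose that $m<2\omega$. Constant spheres are thin. By Sard's theorem and Lemma~\ref{lem:thin}, the sphere $\Phi_x$ is therefore thin for a dense set of $x \in S^2$. If $\Phi_x$ sends a loop into $U$, then for nearby $x'$ the map $\Phi_{x'}$ sends it to a homotopic loop in $U$. Hence every $\Phi_x$ is thin, contrary to Proposition~\ref{prop:family}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
The closure of a surface braid of degree $b$ in $D^2 \times D^2$ is formed by adding $b$ parallel disks, each folded back once over the first factor. It meets each plane $\{x\} \times \R^2$ in at most $2b$ points. Embed $\R^2 \times \R^2$ fiberwise in $\Int D^2 \times S^2 \subset S^4$. Proposition~\ref{prop:width} then gives $b \geq \omega$.

For the bridge number we use two known facts, both recalled in \cite[Section 2]{MZ}. First, every bridge position of an unlink is obtained from a split union of one-bridge circles by perturbations, up to isotopy through bridge positions \cite{Ota,NO}. Second, two trivial disk systems in $B^4$ with the same boundary are isotopic relative to the boundary \cite{Liv}.

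Suppose that $F$ has a $b$-bridge trisection. The three $4$-balls of the trisection of $S^4$ are the preimages under $\pi$ of three sectors of $D^2$. Over each of the three radii, $F$ is a trivial tangle with $b$ arcs. We arrange that the radial coordinate has one critical point on each arc, and that $F$ is a product over a neighborhood of the center.

Straighten one sector to a half-disk. The chords parallel to its diameter have $3$-spheres as preimages. These form a collar $S^3 \times [0,1]$ of the boundary of the $4$-ball, and the fibers of $\pi$ are the level spheres of a standard height function on each $S^3 \times \{s\}$. The surface $F$ meets $S^3 \times \{0\}$ in an unlink in $b$-bridge position. By the first fact, this unlink can be isotoped to a split union of round circles through links with at most $b$ local maxima. Take the trace of this isotopy in the collar, and then shrink the circles to points. We obtain a trivial disk system which meets almost every fiber of $\pi$ in at most $2b$ points.

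By the second fact, replacing the disks of $F$ by this system does not change the isotopy class of $F$. We do this in all three sectors. Proposition~\ref{prop:width} then gives $b \geq \omega$.
\end{proof}

\section{Examples}\label{sec:examples}

We first treat cables, which show that Theorem~\ref{thm:triple} has the right order. We then give satellites of winding number zero whose large triple point numbers are not reflected in their finite quandle colorings or in their Seifert solids.

\subsection{Cables}
Take $d \geq 1$ points $x_1,\ldots,x_d$ in order on a line in $\Int D^2$, and orient the spheres $S^2 \times \{x_i\} \subset \nu$ in the same way. Join consecutive spheres by orientation compatible $1$-handles along the segments $[x_i,x_{i+1}]$ in distinct normal disks. The resulting $2$-knot is the \textit{$d$-cable} $C_d$ of $C$. The group $\pi_1(\nu \setminus C_d)$ is infinite cyclic on a meridian $m$, and $\gamma = m^d$. The \textit{meridional rank} of a $2$-knot is the least number of meridians which generate its group.

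\begin{theorem}\label{thm:cable}
Let $C$ be an essential $2$-knot. There is a constant $t_0$, depending only on $C$, such that
$$c\,d^3 - 1 \leq t(C_d) \leq t_0\,d^3$$
for all $d \geq 1$. The bridge number and the braid index of $C_d$ are at least $d$, whereas its meridional rank is at most that of $C$.
\end{theorem}

\begin{proof}
The lower bounds follow from Example~\ref{ex:winding} and Theorems~\ref{thm:triple} and~\ref{thm:bridge}.

By \cite{CS}, the $2$-knot $C$ has a diagram without branch points. Let $t_0$ be its number of triple points. Pushing this diagram off itself in the normal direction gives a diagram of the $d$ parallel spheres with $t_0d^3$ triple points. Thin $1$-handles along generic arcs create no further triple points.

The group of $C_d$ is the amalgamated product $\langle m \rangle *_{m^d=\mu} G$. Suppose that $G$ is generated by $g_i^{-1}\mu g_i$ for $1 \leq i \leq r$, where we may assume $g_1=1$. Then the meridians $g_i^{-1} m g_i$ generate a subgroup containing both $m$ and $G$, which is the whole group.
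\end{proof}

\begin{example}
The $2$-twist spun trefoil is essential and has meridional rank two. Its $d$-cable has meridional rank two, bridge number at least $d$, and triple point number of order $d^3$.
\end{example}

\begin{remark}
A ribbon $2$-knot has a diagram with neither triple points nor branch points. The construction above then gives $t(C_d)=0$ for all $d$. Thus ``essential'' cannot be replaced by ``non-trivial'' in Theorem~\ref{thm:triple}.
\end{remark}

\subsection{Satellites of winding number zero}
Let $F_0$ be a $2$-knot with group $\Gamma$ and meridian $a$. The exterior of a simple closed curve in $S^4 \setminus F_0$ is a copy of $S^2 \times D^2$ containing $F_0$. Identify it with $\nu$. If the curve represents $x \in \Gamma$, we obtain a satellite $2$-knot $F(x)$ of $C$ with $\pi_1(\nu \setminus F(x)) = \Gamma$ and $\gamma = x$.

\begin{lem}\label{lem:quasi}
Suppose that $\Gamma$ has a homogeneous quasimorphism $\phi$ which is not a homomorphism. Then there are a commutator $x \in \Gamma$ and a constant $c'>0$ such that $\omega(F(x^n)) \geq c'n$ for all $n \geq 1$.
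\end{lem}

\begin{proof}
The defect $\Delta>0$ of $\phi$ is the supremum of $|\phi|$ on commutators \cite{Bav}. Hence $\phi(x) \neq 0$ for some commutator $x$. Since $\phi$ is constant on conjugacy classes, we have
$$kn\,|\phi(x)| = |\phi(x^{kn})| \leq \bigl(|\phi(a)|+\Delta\bigr)\, \|x^{kn}\|$$
for all $k \geq 1$.
\end{proof}

\begin{theorem}\label{thm:invisible}
Each of the following classes contains $2$-knots with arbitrarily large triple point number.
\begin{enumerate}
\item The $2$-knots all of whose colorings by finite quandles are constant. On these, all quandle and shadow cocycle invariants of finite quandles are trivial.
\item The $2$-knots which bound a punctured $(S^1 \times S^2) \# (S^1 \times S^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an essential companion $C$. By Theorem~\ref{thm:triple}, it suffices in each case to find $F_0$ satisfying the hypothesis of Lemma~\ref{lem:quasi} such that all $F(x^n)$ belong to the class.

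(1) Consider the group
$$\Gamma = \langle\, a,y \mid (a^{-1}ya)^{-1}\, y\, (a^{-1}ya) = y^2 \,\rangle ,$$
all of whose finite quotients are cyclic \cite{Bau}. Put $a_i = y^{-i}ay^i$ and $v = a_1^{-1}a_2a_1^{-1}a_0$. The relation is equivalent to $y=v$, so
$$\Gamma = \langle\, a_0,a_1,a_2 \mid a_1 = v^{-1}a_0v,\ a_2 = v^{-1}a_1v \,\rangle .$$
This is a Wirtinger presentation of deficiency one with infinite cyclic abelianization. Hence $\Gamma$ is the group of a ribbon $2$-knot $F_0$ with meridian $a$ \cite{Yaj}.

The group $\Gamma$ is an HNN extension of $\langle y,z \mid z^{-1}yz=y^2 \rangle$ along the proper subgroups $\langle y \rangle$ and $\langle z \rangle$. An HNN extension along two proper subgroups has infinite-dimensional second bounded cohomology \cite{Fuj}. Since $H^2(\Gamma;\R)=0$, there is a homogeneous quasimorphism on $\Gamma$ which is not a homomorphism.

The group of $F(x^n)$ is $\Gamma *_{x^n=\mu} G$. In a finite quotient the commutator $x$ dies, hence so does $\mu$, and hence so does $G$. Thus every finite quotient is cyclic. The image of a coloring by a finite quandle is a connected quandle whose inner automorphism group is such a quotient. Its right translations are conjugate in an abelian group, so they are all equal. Each element is fixed by its own translation, so this common translation is the identity. By connectedness, the image has one element. For a constant coloring, every triple point contributes a degenerate chain.

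(2) Let $F_0$ be the spun trefoil. It is fibered, and its fiber is a punctured $(S^1 \times S^2) \# (S^1 \times S^2)$. Its group maps onto $\Z_2 * \Z_3$, and so has a homogeneous quasimorphism which is not a homomorphism. The element $x^n$ lies in the commutator subgroup, so it is represented by a simple closed curve in a fiber. Any other fiber misses this curve, and becomes a Seifert solid of $F(x^n)$ inside $\nu$.
\end{proof}

\appendix
\section{Essential $2$-knots and the fundamental class}\label{sec:fund}

Let $C$ be an oriented $2$-knot with fundamental quandle $Q$. Its associated group is $G$. A diagram $D$ of $C$ defines the fundamental class $[D] \in H^Q_3(Q)_G$, and all quandle and shadow cocycle invariants are obtained by evaluating cocycles on images of $[D]$; see \cite[Section 4 and Appendix A]{HT}. Thus the following implies Proposition~\ref{prop:essential}(3).

\begin{prop}\label{prop:fund}
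If $h(C)=0$, then $[D]=0$.
\end{prop}

\begin{proof}
Let $A' = K \cup_\gamma D^2$. This space is simply connected, and $H_2(A') \cong H_2(G) = 0$. Hence it is $2$-connected. Choose its base point in $K$. The quandle $Q$ is the set of homotopy classes of paths in $K$ from $\gamma$ to the base point.

For a based map $S^4 \to A'$ transverse to the center of $D^2$, the preimage of the center is therefore a framed surface link in $\R^4$ with a $Q$-coloring. A homotopy gives a framed colored cobordism, and a sum of maps gives a split union. By Fenn, Rourke and Sanderson \cite{FRS}, the cobordism group of framed $Q$-colored surface links is $\pi_3(BQ)$, where $BQ$ is the rack space. The Hurewicz map of the universal cover of $BQ$, followed by the projection to the quandle complex, sends a link to the class of the sum of its colored triple points. We obtain a homomorphism
$$J \colon \pi_4(A') \to H^Q_3(Q)_G .$$
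The map $e$ and the projection $\nu \to D^2$ define $f' \colon S^4 \to A'$. It satisfies $J[f'] = [D]$, and its Hurewicz image in $H_4(A') \cong H_4(G)$ is $h(C)$.

Suppose that $h(C)=0$. By Whitehead's exact sequence \cite{Whi}
$$\pi_3(A') \otimes \Z_2 \to \pi_4(A') \to H_4(A') ,$$
we have $[f'] = \alpha \circ \eta$, where $\alpha \in \pi_3(A')$ and $\eta$ generates $\pi_4(S^3)$. The class $\alpha$ gives a colored classical link in a $3$-ball.

The class $\eta$ is represented by a round circle in $\R^3 \times \{0\}$ whose framing differs from the bounding one by a full turn about the direction of the fourth axis. Hence the surface link of $\alpha \circ \eta$ is traced out by carrying the classical link around this circle while turning it about that direction. This motion only rotates the planar diagram of the classical link. The resulting surface diagram has no triple points, and so $[D] = J(\alpha \circ \eta) = 0$.
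\end{proof}

\end{document}
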